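\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}
\usepackage[dvipsnames]{xcolor}
\usepackage[margin=27mm]{geometry}
\usepackage[colorlinks,linkcolor=RoyalBlue,citecolor=RubineRed]{hyperref}

\newcommand{\defin}[1]{\emph{\textcolor{ForestGreen}{#1}}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\let\leq\leqslant
\let\geq\geqslant
\let\phi\varphi
\setlist[enumerate]{label=\textup{(\roman*)},noitemsep}
\setlist[itemize]{noitemsep}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\newtheorem{conj}[thm]{Conjecture}
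\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}
\newenvironment{proofclaim}
  {\begin{proof}[Proof of the claim]\renewcommand{\qedsymbol}{\ensuremath{\lozenge}}}
  {\end{proof}}

\title{Centered colorings of graphs excluding a topological minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to an additive constant, the exponent in the growth rate of the $p$-centered chromatic numbers of every proper class of graphs closed under topological minors.
We construct classes $\B_1\subseteq\B_2\subseteq\cdots$ such that, if $\B_k$ is the last one contained in the given class, then this growth rate is in $\Omega(p^k/\log p)$ and in $\Oh(p^{k+3}\log p)$.
If the class has bounded treewidth and $k\geq1$, then the exponent is exactly $k$.
In particular, graphs excluding $X$ as a topological minor have $p$-centered colorings with $\Oh(p^{\td(X)+2}\log p)$ colors.
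The case $X=K_{a,b}$ proves a conjecture of Hodor, La, Micek, and Rambaud (2026).
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In 2021, Dębski, Felsner, Micek, and Schröder~\cite{DFMS21} proved that, for every graph $X$, the graphs with no subdivision of $X$ have $p$-centered colorings with a number of colors polynomial in $p$.
A vertex coloring of a graph $G$ is \defin{$p$-centered} if every connected subgraph that receives at most $p$ colors has a vertex whose color is not repeated in that subgraph.
We write $\chi_p(G)$ for the least number of colors in such a coloring, and $\chi_p(\C)$ for the supremum of $\chi_p(G)$ over a class $\C$.

The degree of their polynomial comes from a structure theorem, and it grows with the size of $X$.
Much more is known for excluded minors.
Hodor, La, Micek, and Rambaud~\cite{HLMRminor} determined $\chi_p(\C)$ within a factor $\Oh(p)$ for every proper minor-closed class $\C$, and within a constant factor when $\C$ has bounded treewidth.
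They then turned to topological minors~\cite{HLMRtop}, and conjectured that for $X=K_{a,b}$ the degree can be bounded in terms of $a$ alone.
They proved this for graphs of bounded treewidth, and left the general statement open already for $a=3$.

Our main result locates the degree for every class closed under topological minors.
It is stated in terms of the following obstructions.
A \defin{ported graph} is a connected graph with a distinguished vertex, its \defin{root}, and a nonempty set of other vertices of degree $1$, its \defin{ports}.
\begin{itemize}
\item The \defin{cherry} is the path on three vertices, rooted in the middle, with both ends as ports.
\item The \defin{cone} over a ported graph $A$, denoted by $\cone(A)$, is obtained from $A$ by adding a new root adjacent to all ports of $A$, and then a new leaf $v^+$ adjacent to each port $v$ of $A$. Its ports are the vertices $v^+$.
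\item To \defin{graft} $B'$ on a port $v$ of $B$ is to identify $v$ with the root of a disjoint copy of $B'$. The result keeps the root of $B$. Its ports are those of $B'$ and those of $B$ other than $v$.
\end{itemize}
Let $\B_0=\emptyset$.
For $k\geq1$, the \defin{generators} of level $k$ are the cherry and the cones over members of $\B_{k-1}$.
The class $\B_k$ consists of all ported graphs obtained from one such generator by repeatedly grafting further ones.
Thus, $\B_1$ is the class of binary trees, and a member of $\B_{k+1}$ is a tree-like arrangement, along bridges, of cherries and cones over members of $\B_k$.
Graphs in $\B_k$ have treewidth at most $k$, and every graph is a topological minor of a member of some $\B_k$ (Lemma~\ref{lem:cd_upper}).

\begin{thm}\label{thm:main}
Let $\C$ be a class of graphs that is closed under topological minors, contains a nonnull graph, and does not contain all graphs.
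Let $k$ be the largest integer with $\B_k\subseteq\C$. Then
\begin{enumerate}
\item $\chi_p(\C)=\Omega(p^k/\log p)$,\label{main:lower}
\item $\chi_p(\C)=\Oh(p^{k+3}\log p)$, and\label{main:upper}
\item if $\C$ has bounded treewidth, then $\chi_p(\C)=\Oh(p^k\log p)$ for $k\geq1$, and $\chi_p(\C)=\Oh(p)$ for $k=0$.\label{main:tw}
\end{enumerate}
\end{thm}

For a single excluded graph, Theorem~\ref{thm:main} is naturally expressed through a new parameter.
The \defin{cone depth} of $X$, denoted by $\cd(X)$, is the least $k$ such that $X$ is a topological minor of a graph in $\B_k$.
We write $\td(X)$ for the treedepth of $X$.

\begin{cor}\label{cor:X}
Let $X$ be a graph with at least two vertices, and let $\C$ be the class of graphs excluding $X$ as a topological minor. Then
\[
\chi_p(\C)=\Omega\big(p^{\cd(X)-1}/\log p\big)\qquad\text{and}\qquad \chi_p(\C)=\Oh\big(p^{\cd(X)+2}\log p\big).
\]
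Moreover, $\cd(X)\leq\td(X)$, and $\cd(X)\leq2$ if $X$ is a forest.
\end{cor}

So cone depth plays for topological minors the role that rooted $2$-treedepth plays for minors in~\cite{HLMRminor}.
The two parameters can be far apart.
For every $h$, there is a graph $X_h$ of maximum degree $4$, all of whose blocks are triangles, with $\cd(X_h)>h$ (see Section~\ref{sec:proofs}).
Excluding $X_h$ as a minor gives $\chi_p=\Oh(p)$ by~\cite{HLMRminor}, while excluding it as a topological minor leaves graphs with $\chi_p=\Omega(p^h/\log p)$.

For complete bipartite graphs we obtain the following.

\begin{cor}\label{cor:Kab}
Let $a$ and $b$ be positive integers with $a\leq b$.
Graphs $G$ excluding $K_{a,b}$ as a topological minor satisfy $\chi_p(G)=\Oh_{a,b}(p^{a+3}\log p)$.
Those of treewidth at most $t$ satisfy $\chi_p(G)=\Oh_{a,b,t}(p^{a}\log p)$.
If $b\geq a+3$, then some of those of treewidth at most $a$ require $\Omega(p^a/\log p)$ colors.
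\end{cor}

Hence, the conjecture of~\cite[Section~6]{HLMRtop} holds with exponent $a+4$, and it fails for every exponent smaller than $a$.
For bounded treewidth, the exponent $a+4$ from~\cite{HLMRtop} is replaced by the optimal one.

Centered colorings were introduced by Nešetřil and Ossona de Mendez~\cite{NOdM08}, who used them to characterize classes of bounded expansion.
The number of colors governs the running time of several algorithms on such classes.
Pilipczuk and Siebertz~\cite{PS21} gave the first polynomial bounds for proper minor-closed classes, and showed that $\chi_p(G)\leq\binom{p+t}{t}$ for graphs of treewidth $t$.
Dębski et al.~\cite{DFMS21} showed that the latter bound is tight, and proved the bounds $\Oh(p)$ for bounded degree and $\Oh(p^3\log p)$ for planar graphs.
The additive constant $3$ in Theorem~\ref{thm:main} is the exponent of this planar bound.

The upper bounds follow the method of rich models from~\cite{HLMRminor,HLMRtop}.
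Given a family $\F$ of connected subgraphs, we either find a subdivision of $B\in\B_k$ whose ports end in disjoint members of $\F$, or we hit all members of $\F$ with a set made of $k-1$ nested layerings of path-like pieces (Theorem~\ref{thm:cover}).
As in those papers, each layer is built to separate the remaining members from the previous layer.
Our statement needs only a tree decomposition of bounded adhesion, so it applies to the decomposition of Grohe and Marx~\cite{GM15}.
When we color the resulting set, we pay for the torsos only once.
We save a further factor of $p/\log p$ with a dyadic argument that goes back to the treatment of outerplanar graphs in~\cite{DFMS21}.

It remains to color the torsos with an exponent that does not depend on $X$.
The difficulty lies in the vortices, whose width does depend on $X$.
We show that all almost-embeddable graphs have $\chi_p=\Oh(p^3\log p)$ (Theorem~\ref{thm:almost}).
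For this, we pass to a quotient of bounded treewidth, as in~\cite{PS21,DJMMUW20}, and then apply Theorem~\ref{thm:cover} again to remove the vortices.

The classes $\B_k$ are relatives of the constructions of Grohe, Kreutzer, Rabinovich, Siebertz, and Stavropoulos~\cite{GKRSS18} and of Dębski et al.~\cite{DFMS21}.
Our lower bound borrows from~\cite{DFMS21} the idea of repeating colors by means of identically colored copies.
Such copies are available only at vertices of large degree, so the binary trees at the bottom of $\B_k$ need a different argument.

Section~\ref{sec:prelim} contains definitions and basic lemmas.
We prove the coloring lemma in Section~\ref{sec:coloring} and the covering theorem in Section~\ref{sec:cover}.
Section~\ref{sec:almost} treats almost-embeddable graphs, and Section~\ref{sec:lower} gives the lower bound.
We derive the results stated above in Section~\ref{sec:proofs}, and end with an open problem in Section~\ref{sec:open}.

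\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and connected graphs are nonnull.
Logarithms are binary, $[n]=\{1,\dots,n\}$, and $p$ always denotes an integer with $p\geq2$.
For sets $S_1,S_2,\dots$ we write $S_{<i}=\bigcup_{j<i}S_j$, and similarly $S_{\leq i}$.
The \defin{neighbors} of a subgraph $C$ are the vertices outside $C$ with a neighbor in $C$, and $N(C)$ is the set of them.
Two subgraphs or vertex sets \defin{meet} if they share a vertex.
A subgraph \defin{meets an interval} of a sequence $A_1,\dots,A_n$ if the indices of the sets it meets are consecutive.

We denote by $T_n$ the complete binary tree of depth $n\geq 1$, with its $2^n$ leaves as ports.
The \defin{claw} is $K_{1,3}$, rooted at its center, with its leaves as ports.
Note that $\B_k\subseteq\B_{k+1}$, and that grafting a member of $\B_k$ on a port of a member of $\B_k$ gives a member of $\B_k$.

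\subsection*{Tree decompositions}
Let $\big(T,(W_x\mid x\in V(T))\big)$ be a tree decomposition of $G$.
Its \defin{adhesion sets} are the sets $W_x\cap W_y$ for $xy\in E(T)$.
The \defin{torso} at $x$ is obtained from $G[W_x]$ by turning $W_x\cap W_y$ into a clique for each neighbor $y$ of $x$.
If a connected subgraph of $G$ meets $W_x$, then its vertices in $W_x$ induce a connected subgraph of this torso.

For $t\geq1$, a \defin{$t$-decomposed graph} is a graph given with a tree decomposition whose adhesion sets have size at most $t$.
An induced subgraph is again $t$-decomposed, by restricting the bags, and its torsos are subgraphs of the original ones.
The next lemma is folklore; see for example~\cite{DHHJLMMRW24}.

\begin{lemma}\label{lem:lca}
Let $G$ be a $t$-decomposed graph and let $R\subseteq V(G)$.
There is a union $U$ of at most $2|R|$ bags such that $R\subseteq U$ and every component of $G-U$ has at most $2t$ neighbors.
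\end{lemma}

\begin{proof}
Root $T$, choose for each vertex of $R$ a node whose bag contains it, and let $Y$ be the closure of the chosen nodes under lowest common ancestors.
Then $|Y|\leq2|R|$, and each component of $T-Y$ sends at most two edges to $Y$.
Let $U=\bigcup_{y\in Y}W_y$.
A component of $G-U$ appears only in the bags of one component of $T-Y$, so its neighbors lie in at most two adhesion sets.
\end{proof}

\subsection*{Coloring a subset}
Let $S\subseteq V(G)$.
Let $\chi_p(G,S)$ be the least number of colors in a coloring of $S$ such that, for every connected subgraph $H$ of $G$ that meets $S$, the set $V(H)\cap S$ has more than $p$ colors or has some color exactly once.
Thus, $\chi_p(G,V(G))=\chi_p(G)$.
A \defin{layering of $S$ in $G$} is a sequence of disjoint, possibly empty, sets with union $S$ such that every connected subgraph of $G$ meets an interval of it.

\begin{lemma}\label{lem:basic}
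Let $G$ be a graph and let $S\subseteq V(G)$.
\begin{enumerate}
\item If $S'\subseteq V(G-S)$, then $\chi_p(G,S\cup S')\leq\chi_p(G,S)+\chi_p(G-S,S')$.\label{basic:sum}
\item If $(S_1,\dots,S_n)$ is a layering of $S$ in $G$, then $\chi_p(G,S)\leq(p+1)\max_i\chi_p(G-S_{<i},S_i)$.\label{basic:product}
\end{enumerate}
\end{lemma}

\begin{proof}
For \ref{basic:sum}, use disjoint palettes on $S$ and $S'$.
For \ref{basic:product}, let $\psi_i$ witness $\chi_p(G-S_{<i},S_i)$, and color $v\in S_i$ with $(i\bmod(p+1),\psi_i(v))$.
A connected subgraph $H$ that meets $S$ and has at most $p$ colors meets at most $p$ layers, and they are consecutive.
If $S_i$ is the first of them, then $H\subseteq G-S_{<i}$, and a color of $\psi_i$ appearing once on $V(H)\cap S_i$ gives a color appearing once on $V(H)\cap S$.
\end{proof}

\subsection*{Tracks and covers}
Let $G$ be a $t$-decomposed graph.
A set $Z\subseteq V(G)$ is a \defin{track} in $G$ if, for every component $C$ of $G$, either
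\begin{itemize}
\item $Z\cap V(C)$ has a layering in $C$ whose layers have size at most $t$ (the track is \defin{thin} in $C$), or
\item $Z\cap V(C)=W_x\cap V(C)$ for some node $x$ (the track is \defin{thick} in $C$).
\end{itemize}
Let $j\geq0$ and $h\geq1$.
A \defin{$(j,h)$-set} in $G$ is a union of disjoint, possibly empty, sets $Z_1,\dots,Z_h$ such that the following holds for each $\ell\in[h]$, where $G_\ell=G-Z_{<\ell}$.
\begin{itemize}
\item If $j=0$, then $Z_\ell$ is a track in $G_\ell$.
\item If $j\geq1$, then $Z_\ell$ has a layering $(S_1,\dots,S_n)$ in $G_\ell$ such that each $S_i$ is a $(j-1,h)$-set in $G_\ell-S_{<i}$.
\end{itemize}
For example, a union of $h$ bags is a $(0,h)$-set.

Let $\F$ be a family of connected subgraphs of $G$.
For a subgraph $C$, let $\F|_C$ consist of the members of $\F$ contained in $C$.
A \defin{$(j,h)$-cover} of $\F$ in $G$ is a $(j,h)$-set $S$ that meets every member of $\F$ and such that every component of $G-S$ has at most $h$ neighbors.
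The following facts are immediate from the definitions, and we use the first two without comment.

\begin{obs}\label{obs:sets}
Let $G$ be a $t$-decomposed graph.
\begin{enumerate}
\item A $(j,h)$-set is a $(j',h')$-set whenever $j'\geq j$ and $h'\geq h$.
\item If $S\cap V(C)$ is a $(j,h)$-set in $C$ for every component $C$ of $G$, then $S$ is a $(j,h)$-set in $G$.
\item If $S$ is a $(j,h)$-set in $G$ and $S'$ is a $(j,h')$-set in $G-S$, then $S\cup S'$ is a $(j,h+h')$-set in $G$.
\item If $S$ is a $(j,h)$-cover of some family in $G$, and $S_C$ is a $(j,h')$-cover of $\F|_C$ in $C$ for each component $C$ of $G-S$, then $S\cup\bigcup_CS_C$ is a $(j,h+h')$-cover of $\F$ in $G$.
\end{enumerate}
\end{obs}

\subsection*{Models}
Let $B$ be a ported graph.
An \defin{$\F$-model} of $B$ in $G$ consists of a subdivision of $B$ in $G$ and pairwise disjoint members $F_v\in\F$, one for each port $v$, such that $F_v$ meets the subdivision exactly in $v$.
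Here, we identify the vertices of $B$ with the corresponding branch vertices.
The \defin{support} of the model is the union of the subdivision and all the $F_v$; it is connected.
If $F_v$ contains a connected subgraph $F$, then we can \defin{prolong} the model at $v$ to $F$: we append a shortest path in $F_v$ from $v$ to $F$, take its end as the new port, and replace $F_v$ by $F$.

\section{A coloring lemma}\label{sec:coloring}

In this section we color $(j,h)$-sets.
Throughout the section, $G$ is a $t$-decomposed graph, and $\tau\geq1$ is an upper bound on $\chi_p$ of all its torsos.
The main step is a layering whose layers are $(0,h)$-sets, for which Lemma~\ref{lem:basic} alone would give a quadratic bound.

\begin{lemma}\label{lem:dyadic}
Suppose that $S$ has a layering $(S_1,\dots,S_n)$ in $G$ such that each $S_i$ is a $(0,h)$-set in $G-S_{<i}$.
Then $\chi_p(G,S)=\Oh_{h,t}(p\log p+p\tau)$.
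\end{lemma}

\begin{proof}
For an integer $a$, let
\[
\Lambda(a)=\big\{2^i\lfloor a/2^i\rfloor,\ 2^i\lceil a/2^i\rceil \;\big|\; 0\leq i\leq\lceil\log p\rceil\big\}.
\]
Every nonempty interval $J$ of at most $p$ integers has an element that belongs to $\Lambda(a)$ for all $a\in J$.
Indeed, take the largest $i\leq\lceil\log p\rceil$ such that $J$ contains a multiple of $2^i$.
Then $J$ contains exactly one such multiple, and it has the desired property.

Write $S_i=Z_{(i-1)h+1}\cup\dots\cup Z_{ih}$, where each $Z_\ell$ is a track in $G_\ell=G-Z_{<\ell}$.
In each component of $G_\ell$, fix a layering or a node witnessing this, and call the vertices of $Z_\ell$ thin or thick accordingly.
Let $w=(p+1)h$.

Let $v\in Z_{\ell'}$ and $\ell<\ell'$.
Let $C$ be the component of $G_\ell$ containing $v$, and suppose that $Z_\ell$ is thin in $C$, with layers $P_1,P_2,\dots$.
The component $D$ of $C-Z_\ell$ containing $v$ has neighbors in at most two of these layers, by the definition of a layering.
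The \defin{$\ell$-guards} of $v$ are the vertices of all layers $P_b$ such that $b\in\Lambda(a)$ for some $a$ with $N(D)\cap P_a\neq\emptyset$.
If $Z_\ell$ is thick in $C$, then $v$ has no $\ell$-guards.
In both cases, $v$ has at most $4t(\lceil\log p\rceil+1)$ $\ell$-guards.

We color the thin vertices greedily, in the order of the tracks, and within a track in the order of its layers.
A thin vertex $v\in Z_{\ell'}$ avoids
\begin{itemize}
\item the colors of its $\ell$-guards for $\ell'-w\leq\ell<\ell'$, and
\item the colors already used on its own layer and on the $p$ preceding layers, in its component of $G_{\ell'}$.
\end{itemize}
This needs $\Oh_{h,t}(p\log p)$ colors.
For thick vertices we use a separate palette.
If $v\in Z_\ell$ is thick, as witnessed by the node $x$, then $v$ gets the color $(\ell\bmod(w+1),\psi_x(v))$, where $\psi_x$ is a $p$-centered coloring of the torso at $x$ with at most $\tau$ colors.

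\begin{claim}\label{claim:center}
Let $H$ be a connected subgraph of $G$ that meets $S$ and has at most $p$ colors, and let $Z_\ell$ be the first track it meets.
Then some $u\in V(H)\cap Z_\ell$ has a color that no other vertex of $H$ in $Z_\ell\cup\dots\cup Z_{\ell+w}$ has.
\end{claim}

\begin{proofclaim}
The graph $H$ lies in a component $C$ of $G_\ell$.
If $Z_\ell$ is thick in $C$, with node $x$, then $V(H)\cap Z_\ell=V(H)\cap W_x$ is connected in the torso at $x$.
A vertex $u$ of this set whose $\psi_x$-color is not repeated in it is as desired.

Otherwise, let $J$ be the interval of indices $a$ such that $H$ meets the layer $P_a$ of the track in $C$.
The vertices of any $p+1$ consecutive layers have distinct colors.
So $|J|\leq p$, and the colors on $V(H)\cap Z_\ell$ are distinct.
Choose $b\in J$ with $b\in\Lambda(a)$ for all $a\in J$, and choose $u\in V(H)\cap P_b$.
Let $v$ be a vertex of $H$ in a later track.
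As $H$ is connected, it contains a neighbor in $Z_\ell$ of the component of $C-Z_\ell$ containing $v$.
Hence, $u$ is an $\ell$-guard of $v$, and the claim follows.
\end{proofclaim}

Let $H$ be as in the claim, and let $S_i$ be the first layer of $S$ that it meets.
If $H$ does not meet $S_{i+p}$, then it meets no later layer, and the claim gives a color appearing once on $V(H)\cap S$.
Suppose that there is a vertex $v\in V(H)\cap S_{i+p}$.
For $i\leq j\leq i+p$, let $H_j$ be the component of $H-S_{<j}$ containing $v$.
Then $H_j$ meets $S_j$.
This is clear for $j=i$.
For $j>i$, the graph $H_j$ has a neighbor in $S_{<j}$, and together they form a connected subgraph meeting both $S_{<j}$ and $S_{i+p}$.
Let $u_j\in S_j$ be given by the claim applied to $H_j$.
For $j<j'$ we have $u_{j'}\in V(H_j)$, so $u_j$ and $u_{j'}$ have distinct colors.
Thus, $H$ has $p+1$ colors, a contradiction.
\end{proof}

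\begin{lemma}\label{lem:coloring}
If $S$ is a $(j,h)$-set in $G$, then
\[
\chi_p(G,S)=\begin{cases}\Oh_{h,t}(p+\tau)&\text{if }j=0,\\ \Oh_{j,h,t}\big(p^j(\log p+\tau)\big)&\text{if }j\geq1.\end{cases}
\]
\end{lemma}

\begin{proof}
A track needs at most $(p+1)t$ colors in a component where it is thin, by Lemma~\ref{lem:basic}\ref{basic:product}, and at most $\tau$ colors in a component where it is thick.
With Lemma~\ref{lem:basic}\ref{basic:sum}, this gives the case $j=0$.
The case $j=1$ follows in the same way from Lemma~\ref{lem:dyadic}.
For $j\geq2$, apply both parts of Lemma~\ref{lem:basic} and induction.
\end{proof}

\section{A covering theorem}\label{sec:cover}

A ported graph $B$ is \defin{$j$-tame} if for every $t$ there exists $h$ such that the following holds.
For every $t$-decomposed graph $G$ and every family $\F$ of connected subgraphs of $G$, there is an $\F$-model of $B$ in $G$ or a $(j,h)$-cover of $\F$ in $G$.
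Both upper bounds in Theorem~\ref{thm:main} come from the following statement.

\begin{thm}\label{thm:cover}
For every $k\geq1$, every member of $\B_k$ is $(k-1)$-tame.
\end{thm}

We treat the claw, then cones, and finally grafting.
The first lemma provides $(0,h)$-sets.

\begin{lemma}\label{lem:path}
Let $G$ be a $t$-decomposed graph.
\begin{enumerate}
\item Let $A_1,\dots,A_n$ be vertex sets of size at most $t$, not necessarily disjoint, such that every connected subgraph of $G$ meets an interval of them. Then their union is a $(0,t)$-set.\label{path:seq}
\item The union $S$ of the bags on a path of $T$ is a $(0,t+1)$-set, and every component of $G-S$ has at most $t$ neighbors.\label{path:bags}
\end{enumerate}
\end{lemma}

\begin{proof}
For \ref{path:seq}, take a maximal subsequence of pairwise disjoint nonempty sets.
Its union is a track that meets every nonempty $A_i$.
Delete it and repeat; after $t$ rounds nothing is left.

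For \ref{path:bags}, the adhesion sets along the path satisfy the assumption of \ref{path:seq}.
Once they are deleted, each component meets at most one bag of the path, so the rest of $S$ is a track.
The neighbors of a component of $G-S$ lie in a single adhesion set.
\end{proof}

\begin{lemma}\label{lem:claw}
The claw is $0$-tame.
\end{lemma}

\begin{proof}
Let $G$ be $t$-decomposed, with no $\F$-model of the claw.
We may assume that $G$ is connected and $\F\neq\emptyset$.
Call a connected subgraph \defin{active} if it contains a member of $\F$.
Then
\begin{equation}\label{eq:noclaw}
\text{no connected subgraph is disjoint from and adjacent to three disjoint active subgraphs.}
\end{equation}
Otherwise, we find a subdivided claw with one leaf in each of the three, and prolong it to an $\F$-model.

Root $T$.
For a node $x$, let $V_x$ be the set of vertices that appear only in bags of $x$ and its descendants.
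If $x$ and $y$ are incomparable, then $V_x$ and $V_y$ are disjoint and nonadjacent.
A \defin{branch} is a component of $G[V_x]$ for some $x$.
Every branch has at most $t$ neighbors, and two branches are either nested or disjoint and nonadjacent.
Let $L_1,\dots,L_m$ be the inclusion-minimal active branches, let $L$ be the union of their vertex sets, and let $N_i=N(L_i)$.
The $L_i$ are pairwise disjoint and nonadjacent, so each $N_i$ avoids $L$.

By~\eqref{eq:noclaw}, each component of $G-L$ is adjacent to at most two of the $L_i$.
Let $\Gamma$ be the graph on $[m]$ in which $i$ and $j$ are adjacent if some component of $G-L$ is adjacent to both $L_i$ and $L_j$.
Then $\Gamma$ is connected.
It has maximum degree at most $2$, as otherwise some $L_i$ together with three components of $G-L$ contradicts~\eqref{eq:noclaw}.
So $\Gamma$ is a path or a cycle, and we may assume that $\Gamma-1$ is the path $2,\dots,m$.

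Let $H$ be a connected subgraph of $G-N_1$ that meets $N_a$ and $N_c$, and let $2\leq a<b<c$.
Then $H$ avoids $L_1$, which is a component of $G-N_1$.
Take a path from $L_a$ to $L_c$ with all vertices in $L_a$, $H$, or $L_c$.
The $L_i$ that it visits form a walk in $\Gamma-1$, so it enters $L_b$, and therefore $H$ meets $N_b$.
By Lemma~\ref{lem:path}\ref{path:seq} applied in $G-N_1$, the set $S=N_1\cup\dots\cup N_m$ is a $(0,t+1)$-set in $G$.
Each component of $G-S$ is some $L_i$ or lies in a component of $G-L$.
In both cases it has at most $2t$ neighbors.

Fix a component $D$ of $G-S$.
For $F\in\F|_D$, let $x(F)$ be the lowest node $x$ with $V(F)\subseteq V_x$, and let $C(F)$ be the component of $G[V_{x(F)}]$ containing $F$.
Since $F$ is connected, it meets $W_{x(F)}$.
If $D=L_i$ for some $i$, then $C(F)$ contains $L_i$ by minimality.
Otherwise, $C(F)$ meets $D$ and contains some $L_i$, so it contains a neighbor of $D$.
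In both cases, some set of at most $2t$ vertices meets $V_{x(F)}$ for all $F\in\F|_D$.
Hence, there are no $2t+1$ pairwise incomparable nodes $x(F)$, and so all these nodes lie on at most $2t$ paths of $T$.

Apply Lemma~\ref{lem:path}\ref{path:bags} to these paths one after another.
By Observation~\ref{obs:sets}, we get a $(0,2t(t+1))$-cover of $\F|_D$ in $D$.
Together with $S$, these covers form a $(0,2t+2t(t+1))$-cover of $\F$ in $G$.
\end{proof}

For a ported graph $A$, let $A^\vee$ be obtained by grafting a cherry on every port of $A$.

\begin{lemma}\label{lem:cone}
If $A^\vee$ is $j$-tame, then $\cone(A)$ is $(j+1)$-tame.
\end{lemma}

\begin{proof}
Fix $t$, let $h_0$ witness that $A^\vee$ is $j$-tame, and let
\[
M=2th_0+2t\qquad\text{and}\qquad h=2th_0+2M.
\]
Let $G$ be $t$-decomposed, with no $\F$-model of $\cone(A)$.
We may assume that $G$ is connected.
For $r\in V(G)$, let $\F_r$ be the family of connected subgraphs of $G-r$ that contain a member of $\F$ and a neighbor of $r$.

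There is no $\F_r$-model of $A^\vee$ in $G-r$.
Indeed, in such a model each port of $A$ leads to two members of $\F_r$.
We continue through the first of them to $r$, and prolong inside the second to a member of $\F$.
This gives an $\F$-model of $\cone(A)$ with root $r$.

We construct disjoint sets $S_1,S_2,\dots$ such that, for every $i$,
\begin{enumerate}[label=\textup{(\alph*)}]
\item $S_i$ is a $(j,h)$-set in $G-S_{<i}$,\label{cone:set}
\item every component of $G-S_{\leq i}$ has at most $2t$ neighbors, and\label{cone:small}
\item if a component $C$ of $G-S_{\leq i}$ contains a member of $\F$, then $N(C)\subseteq S_i$.\label{cone:shadow}
\end{enumerate}
Let $S_1$ be a nonempty bag.
Suppose that $S_1,\dots,S_i$ are defined.
The set $S_{i+1}$ will lie in the components of $G-S_{\leq i}$ that contain a member of $\F$.
Let $C$ be one of them, and let $N(C)=\{r_1,\dots,r_m\}$, where $1\leq m\leq2t$.

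For $a=1,\dots,m$ in turn, let $Z_a$ be a $(j,h_0)$-cover of $\F_{r_a}|_{C-Z_{<a}}$ in $C-Z_{<a}$.
Then $Z=Z_{\leq m}$ is a $(j,2th_0)$-set in $C$, and each component $D$ of $C-Z$ has at most $M$ neighbors in $G$.
Let $U_D$ be given by Lemma~\ref{lem:lca} for $G$ and $R=N(D)$.
The set $U_D\cap V(D)$ is a $(0,2M)$-set in $D$.
Every component of $D-U_D$ is a component of $G-U_D$, so it has at most $2t$ neighbors in $G$.
We put
\[
S_{i+1}\cap V(C)=Z\cup\bigcup_D\big(U_D\cap V(D)\big).
\]
Then \ref{cone:set} and \ref{cone:small} hold.
A component of $C-S_{i+1}$ that contains a member of $\F$ is not adjacent to any $r_a$, since it would be a member of $\F_{r_a}|_{C-Z_{<a}}$ avoiding $Z_a$.
This gives \ref{cone:shadow}.

Since $C\in\F_{r_1}$, the set $S_{i+1}$ meets $C$.
So for some $n$, the set $S=S_{\leq n}$ meets every member of $\F$.
By \ref{cone:shadow}, a connected subgraph that meets both $S_{i+1}$ and $S_{\leq i}$ also meets $S_i$.
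Hence, $(S_1,\dots,S_n)$ is a layering of $S$ in $G$, and $S$ is a $(j+1,h)$-cover of $\F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
We use induction on $k$.
The claw is $(k-1)$-tame by Lemma~\ref{lem:claw}.
So is the cherry, since a model of the claw contains a model of the cherry.
If $A\in\B_{k-1}$, then $A^\vee\in\B_{k-1}$, so $\cone(A)$ is $(k-1)$-tame by induction and Lemma~\ref{lem:cone}.
Thus, all generators of level $k$ are $(k-1)$-tame.

It remains to show that if $B_0$ is $(k-1)$-tame, and $B$ is obtained by grafting a generator $B_1$ of level $k$ on a port $v$ of $B_0$, then $B$ is $(k-1)$-tame.
If $B_1$ is the cherry, let $B_2$ be the claw.
If $B_1=\cone(A)$, let $B_2=\cone(A')$, where $A'\in\B_{k-1}$ is the cherry with $A$ grafted on both ports.
In both cases $B_2$ is $(k-1)$-tame.

\begin{claim}\label{claim:stem}
Let $H$ be a connected graph containing an $\F$-model of $B_2$, and let $u\in V(H)$.
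Then $H$ contains an $\F$-model of $B_1$ and a path from $u$ to its root that meets its support only in the root.
\end{claim}

\begin{proofclaim}
The support of the model of $B_2$ contains connected subgraphs $M_1,\dots,M_d$, any two of which share exactly the root, such that the union of any $d-1$ of them is the support of a model of $B_1$ with the same root.
For the claw, these are the three legs with their members.
For $\cone(A')$, they come from the two copies of $\cone(A)$.
A shortest path from $u$ to $M_1\cup\dots\cup M_d$ ends in some $M_i$.
Continue it inside $M_i$ to the root, and take the model formed by the other subgraphs.
\end{proofclaim}

Let $G$ be $t$-decomposed, with no $\F$-model of $B$.
Let $\F'$ be the family of connected subgraphs of $G$ that contain an $\F$-model of $B_2$.
Suppose that there is an $\F'$-model of $B_0$.
Apply Claim~\ref{claim:stem} to $u=v$ inside the member at $v$, and prolong the model at every other port to a member of $\F$.
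This gives an $\F$-model of $B$, a contradiction.

Hence, $\F'$ has a $(k-1,h)$-cover $S$, where $h$ depends only on $B_0$ and $t$.
No component $C$ of $G-S$ contains an $\F$-model of $B_2$.
So $\F|_C$ has a $(k-1,h')$-cover in $C$, where $h'$ depends only on $B_2$ and $t$.
By Observation~\ref{obs:sets}, $\F$ has a $(k-1,h+h')$-cover.
\end{proof}

\begin{cor}\label{cor:engine}
Let $k\geq1$ and $B\in\B_{k+1}$.
Let $G$ be a graph of treewidth less than $t$, and let $\F$ be a family of connected subgraphs of $G$ with no $\F$-model of $B$.
Then some set $S$ meets every member of $\F$ and satisfies $\chi_p(G,S)=\Oh_{B,t}(p^k\log p)$.
\end{cor}

\begin{proof}
Take a tree decomposition with bags of size at most $t$, and apply Theorem~\ref{thm:cover} and Lemma~\ref{lem:coloring} with $\tau=t$.
\end{proof}

\section{Almost-embeddable graphs}\label{sec:almost}

Let $w\geq1$.
A graph $G$ is \defin{$w$-almost-embeddable} if $G=G_0\cup G_1\cup\dots\cup G_s$ with $s\leq w$, where
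\begin{enumerate}
\item $G_0$ is embedded in a surface of Euler genus at most $w$, and the \defin{vortices} $G_1,\dots,G_s$ are pairwise disjoint;
\item there are disjoint closed discs $\Delta_1,\dots,\Delta_s$ such that $G_0$ intersects $\Delta_i$ exactly in the set $\Omega_i=V(G_0)\cap V(G_i)$, which lies on the boundary of $\Delta_i$; and
\item each $G_i$ has a path decomposition $(D_y\mid y\in\Omega_i)$, ordered along the boundary of $\Delta_i$, with $y\in D_y$ and $|D_y|\leq w$ for all $y\in\Omega_i$.
\end{enumerate}
There are no apex vertices in this definition.

\begin{thm}\label{thm:almost}
Every $w$-almost-embeddable graph $G$ satisfies $\chi_p(G)=\Oh_w(p^3\log p)$.
\end{thm}

We call $G$, with the structure above, \defin{tidy} if consecutive vertices of each $\Omega_i$ are adjacent in $G_0$.
This can be achieved by adding edges alongside the discs.
Let $\Omega=\Omega_1\cup\dots\cup\Omega_s$, and put $D_y=\{y\}$ for $y\in V(G_0)-\Omega$.
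For $u\in V(G)$ and a subgraph $H$ of $G$, let
\[
I(u)=\{y\in V(G_0)\mid u\in D_y\}\qquad\text{and}\qquad I(H)=\bigcup_{u\in V(H)}I(u).
\]
If $u$ is a vertex of the vortex $G_i$, then $I(u)$ is an interval of $\Omega_i$; otherwise, $I(u)=\{u\}$.
We have $u\in I(u)$ for all $u\in V(G_0)$, and $I(u)\cap I(u')\neq\emptyset$ for every edge $uu'$ of a vortex.
Consequently, if $G$ is tidy and $H$ is connected, then $I(H)$ is connected in $G_0$.
We will also use that, by Euler's formula, graphs of Euler genus at most $w$ have no $K_{3,2w+3}$ minor.

\begin{lemma}\label{lem:vortex}
For every $w$ there exists $n$ such that the following holds.
Let $G'$ be an induced subgraph of a tidy $w$-almost-embeddable graph $G$, and let $U$ be the set of vortex vertices in $G'$.
Let $U^*$ be the set of all $u\in U$ such that $I(u)$ is inclusion-maximal in $\{I(u')\mid u'\in U\}$, and let $\F$ consist of the one-vertex subgraphs on $U^*$.
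Then $G'$ has no $\F$-model of $\cone(T_n)$.
\end{lemma}

\begin{proof}
Let $b=w(2w+2)+1$, $d=b(2w+1)$, and $n=2d+3w$.
Suppose that there is such a model, with root $r$.
Deleting $r$ from its support leaves a minor model of $T_n$ in which the branch set of every leaf contains a neighbor of $r$ and a vertex of $U^*$.

Let $E$ be the union of the sets $D_y$, where $y$ is an end of $I(r)$, or $y=r$ if $r\in V(G_0)$.
Since $|E|\leq3w<2^{3w}$, we can pass to a subtree of depth $2d$ whose branch sets avoid $E$.
Denote these branch sets by $K_x$ for $x\in V(T_{2d})$, and let $K$ be the subgraph induced by their union.
Then $I(K)$ contains neither $r$ nor an end of $I(r)$.
So each vortex vertex $u$ of $K$ is either \defin{inner}, meaning $I(u)\subsetneq I(r)$, or \defin{outer}, meaning $I(u)\cap I(r)=\emptyset$.
Inner vertices exist only if $r\in U$, so the vertices of $U^*$ in $K$ are outer.

For a leaf $x$, take a path that starts at $r$, continues in $K_x$, and ends at an outer vertex.
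Let $z$ be its first outer vertex, and let $z'$ be the last vertex before $z$ that is inner or equal to $r$.
No vertex strictly between them is in a vortex, and $I(z')\cap I(z)=\emptyset$.
Hence, the subpath from $z'$ to $z$ lies in $G_0$, with $z'\in I(r)$ and $z\in\Omega-I(r)$.
Let $P_x$ be this subpath, without $z'$ if $z'=r$.
The paths $P_x\subseteq K_x$ are nonnull and pairwise disjoint, and each has at most two vertices in $\Omega$.

\begin{claim}\label{claim:nostar}
No connected subgraph $J$ of $G_0-r$ is disjoint from and adjacent in $G_0$ to $b$ of the paths $P_x$.
\end{claim}

\begin{proofclaim}
Otherwise, $2w+3$ of these paths have their outer end in the same set $\Omega_i$.
Draw in $\Delta_i$ a new vertex $o_1$ adjacent to all of $\Omega_i-I(r)$.
If $r$ is a vortex vertex, draw in the disc of its vortex a new vertex $o_2$ adjacent to all of $I(r)$.
This creates no crossing, since $I(r)$ is an interval.
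Let $O$ consist of those of $r$ and $o_2$ that are vertices of the resulting embedded graph.
Then $O$ is connected and adjacent to every $P_x$.
So $\{o_1\}$, $O$, $J$, and the $2w+3$ paths form a $K_{3,2w+3}$ minor in the surface, a contradiction.
\end{proofclaim}

Let $\Gamma$ be the graph on the leaves of $T_{2d}$ in which $x$ and $x'$ are adjacent if some path in $G_0-r$ joins $P_x$ to $P_{x'}$ and has no internal vertex on any of our paths.
For a connected subgraph of $G_0-r$, the leaves whose paths it meets form a connected or empty set in $\Gamma$.
In particular, $\Gamma$ is connected, as $I(K)$ contains every $P_x$.

Let $\Lambda_j$ be the set of leaves at distance $j$ in $\Gamma$ from a fixed leaf.
Then $|\Lambda_j|<b$ for all $j$.
For $j\geq1$, this is Claim~\ref{claim:nostar} applied to the union of the paths $P_x$ with $x\in\Lambda_{<j}$ and the interiors of paths witnessing the edges of $\Gamma[\Lambda_{\leq j}]$ with an end in $\Lambda_{<j}$.
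Let
\[
A_j=\bigcup_{x\in\Lambda_j}\ \bigcup_{y\in V(P_x)}D_y.
\]
A connected subgraph $H$ of $K$ meets $A_j$ if and only if $I(H)$ meets $P_x$ for some $x\in\Lambda_j$.
Since $I(H)$ is connected in $G_0-r$, the graph $H$ meets an interval of $A_0,A_1,\dots$.
Moreover, each $x\in\Lambda_j$ contributes to $A_j$ only the path $P_x\subseteq K_x$ and at most $2w$ other vertices.
So $A_j$ meets fewer than $d$ branch sets.

We now show by induction on $i$ that, for every node $x$ at distance $2i$ above the leaves, some $A_j$ meets at least $i+1$ branch sets of the subtree rooted at $x$.
For $i=0$, use $P_x$.
For $i\geq1$, take three grandchildren $x_1,x_2,x_3$ of $x$, with corresponding indices $j_1\leq j_2\leq j_3$.
The branch sets in the subtree at $x$ but outside the subtree at $x_2$ induce a connected graph that meets $A_{j_1}$ and $A_{j_3}$.
So it meets $A_{j_2}$, which completes the induction.
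For $i=d$ we obtain a contradiction.
\end{proof}

\begin{lemma}\label{lem:almost_tw}
Every tidy $w$-almost-embeddable graph $G$ of treewidth less than $t$ satisfies $\chi_p(G)=\Oh_{w,t}(p^2\log p)$.
\end{lemma}

\begin{proof}
Start with $G'=G$, and define $U$ and $U^*$ as in Lemma~\ref{lem:vortex}.
As $\cone(T_n)\in\B_2$, Corollary~\ref{cor:engine} gives a set $S\supseteq U^*$ with $\chi_p(G',S)=\Oh_{w,t}(p\log p)$.
Every set $D_y$ that meets $U$ also meets $U^*$.
Replace $G'$ by $G'-S$ and repeat.
After $w$ rounds no vortex vertex is left, so the remaining graph $G'$ is a subgraph of $G_0$.

The graph $\cone(\cone(T_m))\in\B_3$ has a $K_{3,2^m}$ minor, in which the three branch sets on one side are the two added roots and the set of internal nodes of $T_m$.
So for $2^m\geq2w+3$, the graph $G'$ contains no subdivision of it.
Corollary~\ref{cor:engine}, applied to all one-vertex subgraphs, gives $\chi_p(G')=\Oh_{w,t}(p^2\log p)$.
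We conclude by Lemma~\ref{lem:basic}\ref{basic:sum}.
\end{proof}

To remove the assumption on the treewidth, we use a theorem of Dujmović, Joret, Micek, Morin, Ueckerdt, and Wood.

\begin{thm}[{\cite[Theorem~20]{DJMMUW20}}]\label{thm:layered}
Let $G$ be a connected graph of Euler genus $g$, and let $o\in V(G)$.
There is a partition of $V(G)$ into connected parts, each with at most $\max\{2g,1\}$ vertices at any given distance from $o$, such that contracting the parts gives a graph of treewidth at most $9$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:almost}]
Adding edges does not decrease $\chi_p$.
So we may assume that $G$ is tidy and that $G_0$ is connected.
We may also assume that $\Omega\neq\emptyset$, by declaring a single vertex to be a vortex.
Let $G_0^+$ be obtained from $G_0$ by adding a vertex $o$ with neighborhood $\Omega$.
Joining the discs by handles shows that $G_0^+$ has Euler genus at most $3w$.
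Let $\lambda(v)$ be the distance from $o$ to $v$ in $G_0^+$, and put $\lambda(v)=1$ for all vortex vertices.
Then $\lambda$ changes by at most $1$ along each edge of $G$.

Let $c=6w$, and take the partition of $G_0^+$ given by Theorem~\ref{thm:layered}.
We define a partition $\mathcal{P}$ of $V(G)$.
Each vortex vertex forms a part by itself.
The other parts are the components of $G_0[P-(\Omega\cup\{o\})]$, for the parts $P$ of $G_0^+$.
If such a part $P$ meets $\Omega\cup\{o\}$, then each of these components has a vertex with $\lambda=2$.
Hence, $P-\{o\}$ is split into at most $2c$ parts of $\mathcal{P}$.

Let $Q$ and $Q_0$ be obtained from $G$ and $G_0$ by contracting the parts of $\mathcal{P}$.
Only connected subgraphs of $G_0-\Omega$ are contracted, so $Q$ is tidy and $w$-almost-embeddable.
The graph $Q_0$ has a tree decomposition with bags of size at most $20c$.
Replace every $y\in\Omega$ in these bags by $D_y$.
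Since each $I(u)$ is connected, this gives a tree decomposition of $Q$ with bags of size at most $20cw$.
By Lemma~\ref{lem:almost_tw}, $Q$ has a $p$-centered coloring $\psi$ with $\Oh_w(p^2\log p)$ colors.

Color $v\in P\in\mathcal{P}$ with $\big(\psi(P),\lambda(v)\bmod(p+1),\iota(v)\big)$, where $\iota(v)\in[c]$ distinguishes the vertices of $P$ with the same value of $\lambda$.
Let $H$ be a connected subgraph with at most $p$ colors.
Then $\lambda$ takes at most $p$ values on $H$, and they are consecutive.
The parts that meet $H$ form a connected subgraph of $Q$, so one of them, say $P$, has a $\psi$-color that is not repeated among them.
Every vertex of $V(H)\cap P$ then has a color that is not repeated in $H$.
\end{proof}

\section{The lower bound}\label{sec:lower}

\begin{thm}\label{thm:lower}
For every $k\geq1$, we have $\chi_p(\B_k)=\Omega(p^k/\log p)$.
\end{thm}

The induction requires a stronger statement, in which vertices carry several colors and the colors that must be repeated depend on a port.
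An \defin{$s$-labeling} $\phi$ of a graph assigns to each vertex a set of at most $s$ colors from $[N]$.
We write $\phi(H)$ for the set of colors appearing in a subgraph $H$.
A color is \defin{lonely} in $H$ if it appears on exactly one vertex of $H$.
A \defin{demand} of size $\mu$ in a ported graph assigns to each port $v$ a set $M(v)$ of at most $\mu$ colors.
A \defin{solution} is a pair $(H,v)$, where $H$ is a connected subgraph containing the port $v$, such that no color of $M(v)$ is lonely in $H$.
Its \defin{cost} is $|\phi(H)|$.

\begin{lemma}\label{lem:lower}
For all positive integers $k$ and $s$, there exists an integer $c(k,s)$ such that the following holds.
Let $N,m,\ell,q$ be positive integers with $2^\ell>m\ell N$ and $m\ell\leq q$.
Then there exists $B\in\B_k$ such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item every vertex of $B$ is within distance $2k$ of a port, and\label{lower:near}
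\item for every $s$-labeling of $B$, every demand of size $mq^{k-1}$ has a solution of cost at most $c(k,s)q$.\label{lower:solve}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T_n^*\in\B_1$ be obtained from $T_n$ by subdividing each edge once and attaching a new leaf to each subdividing vertex.
Every vertex of $T_n^*$ is within distance $2$ of a new leaf.
We use induction on $k$.

\smallskip
\noindent\emph{Base case.}
Let $n=m\ell$, $B=T_n^*$, and $c(1,s)=6s$.
Fix an $s$-labeling and a demand of size $m$.
Label each vertex of $T_n$ with its own colors and those of the subdividing vertex just above it, if any.
It suffices to find a solution $(H,v)$ in $T_n$ for this $2s$-labeling with $|V(H)|\leq3q$, since we can then add these subdividing vertices to $H$.

For $d\geq\ell$, a \defin{group} at depth $d$ consists of all vertices of $T_n$ at depth $d$ with a given ancestor at depth $d-\ell$.
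Start with $W=V(T_n)$.
As long as some color appears on exactly one vertex $y$ of $W$ in some group, delete $y$ and its descendants from $W$.
Each pair of a group and a color causes at most one deletion.
There are $2^{d-\ell}$ groups at depth $d$, and a deletion at depth $d$ removes at most $2^{n-d}$ leaves.
So at most $nN2^{n-\ell}<2^n$ leaves are removed in total.
The final set $W$ is closed under taking ancestors and contains a leaf $v$.

Start with $V(H)=\{v\}$.
Suppose that a color of $M(v)$ is lonely in $H$, on a vertex $y$.
Add to $H$ the path from $y$ to another vertex of $W$ with this color in the group of $y$.
This path lies in $W$, adds at most $2\ell$ vertices, and lowers the minimum depth in $H$ by at most $\ell$.
A color that has been treated never becomes lonely again, so there are at most $m$ steps.
Before each of them, all vertices of $H$ have depth at least $n-(m-1)\ell=\ell$, so the step is possible.
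We end with a solution on at most $1+2m\ell\leq3q$ vertices.

\smallskip
\noindent\emph{Inductive step.}
Let $B\in\B_k$ be given by the lemma for $k$ and $3s$.
Let
\[
\mu=mq^{k-1},\qquad c_0=c(k,3s),\qquad c(k+1,s)=c_0+3s+(2k+1)sc_0.
\]
We define graphs $X_0,\dots,X_q$, and show that $X_q$ is as required.
Let $X_0$ be a single vertex, regarded as both the root and a port.
Given $X_j$, let $B^+$ be obtained from $B$ by adding, for each port $v$,
\begin{itemize}
\item a new neighbor $v^+$ of $v$,
\item two new neighbors $v^\circ$ and $v^\bullet$ of $v^+$, and
\item a copy $X_j(v)$ of $X_j$ with root $v^\bullet$.
\end{itemize}
Choose $n$ such that $2^n$ exceeds the number of $s$-labelings of $B^+$.
Let $A\in\B_k$ be obtained from $T_n^*$ by grafting $B$ on each of the $2^n$ leaves of $T_n$.
Let $X_{j+1}$ be obtained from $\cone(A)$ by grafting a cherry on every port, and then grafting $X_j$ on one port of each of these cherries.
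(For $j=0$, the last operation changes nothing.)

Then $X_{j+1}\in\B_{k+1}$.
It contains $2^n$ disjoint copies of $B^+$, and its root is adjacent to the ports of $B$ in each of them.
Every vertex of $A$ is within distance $2k$ of a port of $A$, and each port of $A$ is at distance $2$ from a port of $X_{j+1}$.
Thus, \ref{lower:near} holds for $X_{j+1}$ and $k+1$, by induction on $j$.

\begin{claim}\label{claim:chain}
Let $0\leq j\leq q$, and let $a$ be the root of $X_j$.
Suppose that an $s$-labeling $\phi$ and a demand $M$ in $X_j$ have no solution of cost at most $c(k+1,s)q$.
Then there are a port $z$ and a set $K\subseteq M(z)$ with $|K|\geq j(\mu+1)$ such that, for every $K'\subseteq K$, some connected subgraph $J$ containing $a$ and $z$ satisfies
\begin{enumerate}
\item no color is lonely in $J-a$,
\item $K'\subseteq\phi(J-a)$, and
\item $|\phi(J-a)|\leq3sj+(2k+1)s|K'|$.
\end{enumerate}
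\end{claim}

\begin{proofclaim}
For $j=0$, take $z=a$ and $K=\emptyset$.
Assume the claim for some $j<q$, and consider $X_{j+1}$, with root $a$.
Two of the copies of $B^+$ are labeled identically.
We work in the first one, and call the second its \defin{twin}.
For each port $v$ of $B$, a solution in $X_j(v)$ is also a solution in $X_{j+1}$.
So the claim applies to $X_j(v)$, and gives a port $z_v$ and a set $K_v$.

Define a $3s$-labeling $\phi'$ of $B$ by $\phi'(v)=\phi(v)\cup\phi(v^+)\cup\phi(v^\bullet)$ for ports, and $\phi'=\phi$ elsewhere.
For each port $v$ of $B$, let
\[
M'(v)=\big(M(z_v)\cap\phi'(B)\big)-K_v.
\]

Suppose first that $|M'(v)|\leq\mu$ for all $v$.
Then $B$ has a solution $(H,v)$ for $\phi'$ and $M'$ of cost at most $c_0q$.
Let $H^+$ be obtained from $H$ by adding the path $uu^+u^\bullet$ for every port $u$ of $B$ in $H$, so that $\phi(H^+)=\phi'(H)$.
Let $J\subseteq X_j(v)$ be given by the claim for $K'=K_v\cap\phi(H^+)$.
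The graph $H^+\cup J$ is connected and contains $z_v$.
Its number of colors is at most
\[
c_0q+3sq+(2k+1)sc_0q=c(k+1,s)q.
\]
Consider a color of $M(z_v)$ that appears in $H^+\cup J$.
If it appears in $J-v^\bullet$, then it is not lonely.
Otherwise, it appears in $H^+$ and is not in $K'$, so it belongs to $M'(v)$.
Then it appears under $\phi'$ on two vertices of $H$, and hence under $\phi$ on two vertices of $H^+$.
So $(H^+\cup J,z_v)$ is a solution, contrary to our assumption.

Therefore, $|M'(v)|\geq\mu+1$ for some $v$.
Let $z=z_v$ and $K=K_v\cup M'(v)$; this set has the required size.
Given $K'\subseteq K$, let $J_0$ be the union of
\begin{itemize}
\item the subgraph of $X_j(v)$ given by the claim for $K'\cap K_v$,
\item the path $avv^+v^\bullet$, and
\item for each color in $K'\cap M'(v)$, a path from $a$ to a vertex of that color, whose other vertices lie in $B^+$ and number at most $2k+1$.
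\end{itemize}
The last paths exist by \ref{lower:near} for $B$.
Let $J$ be the union of $J_0$ and its image in the twin.
Every color of $J-a$ appears in both copies, all colors of $K'$ appear, and $|\phi(J-a)|\leq3s(j+1)+(2k+1)s|K'|$.
\end{proofclaim}

For a demand of size $mq^k=q\mu$ in $X_q$, the conclusion of the claim is impossible.
So $X_q$ satisfies \ref{lower:solve}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $p$ be large, and let
\[
q=\lfloor p/c(k,1)\rfloor,\qquad \ell=\lfloor(k+1)\log q\rfloor+1,\qquad m=\lfloor q/\ell\rfloor,\qquad N=mq^{k-1}.
\]
Then $m\ell\leq q$ and $m\ell N\leq q^{k+1}<2^\ell$.
Let $B$ be given by Lemma~\ref{lem:lower} for $s=1$.
Consider any coloring of $B$ with $N$ colors, and let $M(v)=[N]$ for every port $v$.
The lemma gives a connected subgraph with at most $p$ colors, none of which appears exactly once.
Hence, $\chi_p(B)>N=\Omega(p^k/\log p)$.
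\end{proof}

\section{Proofs of Theorem~\ref{thm:main} and its corollaries}\label{sec:proofs}

We start with two bounds on cone depth.

\begin{lemma}\label{lem:cd_upper}
Every nonnull graph $X$ satisfies $\cd(X)\leq\td(X)$, and every forest satisfies $\cd(X)\leq2$.
\end{lemma}

\begin{proof}
Edgeless graphs are subgraphs of binary trees, which settles the case $\td(X)=1$.
Let $X^{(d)}$ be obtained from $X$ by attaching $d$ new leaves to each vertex.
Say that $X$ is \defin{$k$-pinned} if, for every $d$, some $B\in\B_k$ contains a subdivision of $X^{(d)}$ in which all new leaves are ports of $B$.
Grafting on the ports of a large $T_n$ shows that a disjoint union of $k$-pinned graphs is $k$-pinned.

Every tree $X$ is $2$-pinned.
Indeed, $\cone(T_n)$ has $2^n$ paths from the root to distinct ports that share only the root.
Root $X$, take a copy of $\cone(T_n)$ for each vertex, with $n$ large, and graft the copy of each child on its own port in the copy of its parent.

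If $X-x$ is $k$-pinned, then $X$ is $(k+1)$-pinned.
To see this, take $B\in\B_k$ with a suitable subdivision of $(X-x)^{(d+1)}$ and with $d$ further ports outside it; these can be provided by grafting on a large $T_n$.
In $\cone(B)$, let the root represent $x$.
Join it to one new leaf of each neighbor of $x$, and extend $d$ other leaves $v$ at each vertex to $v^+$.
The $d$ further ports give the leaves at $x$.

Graphs of treedepth at most $2$ are forests.
So, by induction, graphs of treedepth at most $h$ are $h$-pinned for every $h\geq2$.
\end{proof}

\begin{lemma}\label{lem:cd_lower}
If $X$ is $2$-edge-connected and has at least three vertices, then $\cd(X)\geq\cd(X-x)+1$ for some $x\in V(X)$.
\end{lemma}

\begin{proof}
Let $k=\cd(X)$, and take a subdivision of $X$ in some $B\in\B_k$.
It contains no bridge of $B$.
The edge at a port is a bridge, and it remains one after grafting.
So the subdivision lies in a single generator, which must be $\cone(A)$ for some $A\in\B_{k-1}$, and it avoids the vertices $v^+$.
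The root of this cone is a branch vertex $x$, or lies on a subdivided edge with an end $x$, or is not used.
In each case, $A$ contains a subdivision of $X-x$ for some $x$.
\end{proof}

This also gives the example from the introduction.
Let $X_1$ be a triangle with one marked vertex.
Let $X_{h+1}$ be a triangle with one marked vertex, whose other two vertices are identified with the marked vertices of two copies of $X_h$.
Then $X_{h+1}$ is $2$-edge-connected and contains two disjoint copies of $X_h$, so $\cd(X_h)>h$ by induction.

We need two further known results.
The first is the structure theorem of Grohe and Marx, in the form obtained by combining it with the Graph Minor Structure Theorem.

\begin{thm}[{\cite[Section~4.1]{GM15}}]\label{thm:GM}
For every graph $X$ there exists $w$ such that every graph excluding $X$ as a topological minor has a tree decomposition with the following property.
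From each torso, one can delete at most $w$ vertices so that the rest has maximum degree at most $w$ or is $w$-almost-embeddable.
\end{thm}

\begin{thm}[\cite{DFMS21}]\label{thm:degree}
Every graph $G$ of maximum degree at most $w$ satisfies $\chi_p(G)=\Oh_w(p)$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:cd_upper}, the integer $k$ is well defined.
Item~\ref{main:lower} is trivial for $k=0$, and follows from Theorem~\ref{thm:lower} otherwise.

Fix $B\in\B_{k+1}-\C$, let $G\in\C$, and let $\F$ be the family of one-vertex subgraphs of $G$.
Since $\C$ is closed under topological minors, $G$ has no $\F$-model of $B$.
Take the tree decomposition of $G$ given by Theorem~\ref{thm:GM} for $X=B$.
Deleting a vertex decreases $\chi_p$ by at most $1$.
So, by Theorems~\ref{thm:almost} and~\ref{thm:degree}, there is a bound $\tau=\Oh_B(p^3\log p)$ on $\chi_p$ of all torsos.
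Each adhesion set is a clique in a torso, so the case $p=2$ bounds its size by a constant $t=t(B)$.

By Theorem~\ref{thm:cover}, $\F$ has a $(k,h)$-cover for some $h=h(B)$, and this cover must be $V(G)$.
Lemma~\ref{lem:coloring} now gives \ref{main:upper}.
For \ref{main:tw}, use instead a tree decomposition of bounded width, for which $\tau$ is a constant.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:X}]
We have $\B_k\subseteq\C$ if and only if $k<\cd(X)$.
Apply Theorem~\ref{thm:main} and Lemma~\ref{lem:cd_upper}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Kab}]
We have $\cd(K_{a,b})\leq\td(K_{a,b})\leq a+1$, so both upper bounds follow from Theorem~\ref{thm:main}.
Next, $\cd(K_{1,4})\geq2$, as binary trees have maximum degree at most $3$.
For $a\geq2$, the graph $K_{a,a+3}$ is $2$-edge-connected, and it contains $K_{a-1,a+2}$ after any vertex is deleted.
By Lemma~\ref{lem:cd_lower} and induction, $\cd(K_{a,a+3})\geq a+1$.
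Hence, for $b\geq a+3$, the graphs in $\B_a$ exclude $K_{a,b}$ as a topological minor.
They have treewidth at most $a$, and Theorem~\ref{thm:lower} applies.
\end{proof}

\section{Open problem}\label{sec:open}

For classes of unbounded treewidth, Theorem~\ref{thm:main} leaves a gap of $3$ in the exponent.
Planar graphs form a class with $k=2$, so a gap smaller than $1$ would improve the bound $\Oh(p^3\log p)$ of~\cite{DFMS21}.
We expect that a gap of $1$ can be reached, as it is for minor-closed classes~\cite{HLMRminor}.

\begin{conj}
For $\C$ and $k$ as in Theorem~\ref{thm:main}, we have $\chi_p(\C)=\Oh(p^{k+1}\log p)$.
\end{conj}

Our argument loses more because a track takes a whole almost-embeddable torso at once.
A proof of the conjecture would probably have to spread such a torso over many layers.

\end{document}
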